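\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}

\newcommand{\Md}[1]{\mathcal{M}(#1)}
\newcommand{\Pj}[1]{\mathcal{P}(#1)}
\newcommand{\Fd}[1]{\mathcal{F}(#1)}
\newcommand{\G}[2]{\mathcal{G}_{#1}(#2)}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The Cartan map of a Hopf-Galois extension]{A short proof of the Ardakov-Wadsley theorem on the Cartan map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ardakov and Wadsley showed that the Cartan map of a Hopf-Galois extension of a regular ring has kernel and cokernel of bounded exponent, when the Hopf algebra is finite dimensional with non-singular Cartan matrix. We give a shorter proof by writing down a two-sided inverse of the Cartan map up to an integer factor. No products or module structures on $K$-groups are needed.
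\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Cartan map}\label{Crossed}
For a right Noetherian ring $A$, the inclusion of the finitely generated projective modules among all finitely generated modules induces the \emph{Cartan maps}
\[c_i : K_i(A) \to \G{i}{A}, \qquad i\geq 0.\]
Quillen \cite{Q} proved that they are isomorphisms when $A$ is \emph{right regular}, that is, when all its finitely generated right modules have finite projective dimension. Regularity may be lost on forming a crossed product with a finite group. Ardakov and Wadsley \cite[Theorem 1.1]{AW} showed that Quillen's conclusion survives up to torsion.

\begin{thm}
Let $A = B\ast G$ be a crossed product of a finite group $G$ with a right regular algebra $B$ over a field. Then the kernel and cokernel of $c_i : K_i(A)\to\G{i}{A}$ are torsion for every $i\geq 0$.
\end{thm}

The case of a group algebra over a field is due to Brauer in degree zero, and to Dress and Kuku \cite{DK} in higher degrees.

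\subsection{Hopf-Galois extensions}\label{Main}
Let $H$ be a finite dimensional Hopf algebra over a field $k$ whose Cartan map $c : K_0(H)\to\G{0}{H}$ is injective. Both groups are free abelian of the same finite rank, so the cokernel of $c$ is finite. Let $m$ be the order in this cokernel of the class of the trivial module $k$; it depends only on $H$. We prove the main theorem of \cite{AW} in the following form.

\begin{thm}
Let $H$ and $m$ be as above, and let $B\subset A$ be a right $H$-Galois extension with $B$ right regular. For every $i\geq 0$ there is a homomorphism $\theta_i : \G{i}{A}\to K_i(A)$ such that
\[c_i\theta_i = m\cdot\id \qquad\mbox{and}\qquad \theta_i c_i = m\cdot\id.\]
In particular, $m$ kills the kernel and the cokernel of $c_i$.
\end{thm}

No smaller constant will do, as one sees by taking $B=k$, $A=H$ and $i=0$. The proof consists of (\ref{Twists}), (\ref{Dimension}) and (\ref{PfMain}). Theorem \ref{Crossed} is deduced in (\ref{PfCrossed}).

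\subsection{Earlier work}
The idea of writing $m[k]=[P]-[Q]$, with $P$ and $Q$ projective over $H$, and then twisting $A$-modules by $P$ and $Q$, belongs to Ardakov and Wadsley. They factor $c_i$ through the category $\mathcal{C}$ of finitely generated $A$-modules that are projective over $B$. They construct finite $\mathcal{C}$-resolutions, determine how twisting acts on $\mathcal{C}$, and use products in $K$-theory to make three families of $K$-groups into modules over the ring $\G{0}{H}$. The kernel and the cokernel are then bounded separately.

We keep their idea, and our final computation is modelled on their treatment of the kernel. The simplification comes from enlarging the class of projective modules instead of shrinking the class of all modules. The twist of \emph{any} finitely generated $A$-module by a projective $H$-module has finite projective dimension, so twisting by $P$ and $Q$ gives maps from $\G{i}{A}$ straight back to $K_i(A)$. Their difference is $\theta_i$, and it bounds the kernel and the cokernel at once. The category $\mathcal{C}$ and its resolutions drop out. So do the products, the ring structure on $\G{0}{H}$ and the module structures, since the Additivity Theorem suffices. In exchange we use the theorem of Kreimer and Takeuchi on both sides, where \cite{AW} needs it only on the right.

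The two isomorphisms in Lemma \ref{Twists} are standard. They are contained in \cite[Proposition 2.3]{AW} and in \cite[\S 3.2]{LT}, and we prove them in full.

\subsection{Conventions}
Algebras and unadorned tensor products are over $k$, and modules are right modules unless we say otherwise. For a right Noetherian algebra $R$ we write
\[\Pj{R}\subseteq\Fd{R}\subseteq\Md{R}\]
for the categories of finitely generated modules that are, respectively, projective, of finite projective dimension, and arbitrary. Each is closed under extensions, and so is an exact category. By definition $K_i(R)=K_i(\Pj{R})$ and $\G{i}{R}=K_i(\Md{R})$.

\section{Hopf-Galois extensions}

\subsection{Definitions}\label{HG}
Let $H$ be a finite dimensional Hopf algebra with counit $\epsilon$ and antipode $\sigma$. A \emph{right $H$-comodule algebra} is an algebra $A$ with a coaction $A\to A\otimes H$ that is an algebra map. We write the coaction as $a\mapsto a_0\otimes a_1$, in Sweedler's notation. Put $B=\{a\in A : a_0\otimes a_1=a\otimes 1\}$. The extension $B\subset A$ is \emph{right $H$-Galois} if
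\[\beta : A\otimes_BA\to A\otimes H,\qquad a'\otimes a\mapsto a'a_0\otimes a_1\]
is a bijection. We fix such an extension, and quote two classical facts.
\begin{itemize}
\item (Larson-Sweedler \cite[Theorem 2.1.3]{Mont}) The antipode $\sigma$ is bijective. Hence $h_2\sigma^{-1}(h_1)=\epsilon(h)1=\sigma^{-1}(h_2)h_1$ for all $h\in H$.
\item (Kreimer-Takeuchi \cite[1.7, 1.8]{KT}; see also \cite[\S 3.1]{LT}) The algebra $A$ is finitely generated and projective both as a left and as a right $B$-module.
\end{itemize}

\subsection{Twisting}\label{Twists}
The \emph{twist} of an $A$-module $M$ by an $H$-module $V$ is the space $M\otimes V$ with the $A$-action
\[(x\otimes v)\cdot a=xa_0\otimes va_1.\]
This construction is an exact functor in each variable. By the counit axiom, twisting by the trivial module $k$ is isomorphic to the identity functor.

\begin{lem}
Let $M$ be an $A$-module and $V$ an $H$-module.
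\begin{enumerate}[{\rm(a)}]
\item The twist $A\otimes V$ is a free $A$-module of rank $\dim V$.
\item The twist $M\otimes H$ is isomorphic to the induced module $M\otimes_BA$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $V\otimes A$ be the free module in which $A$ acts on the second factor alone. The $A$-linear map
\[V\otimes A\to A\otimes V,\qquad v\otimes a\mapsto(1\otimes v)\cdot a=a_0\otimes va_1\]
has inverse $a\otimes v\mapsto v\sigma^{-1}(a_1)\otimes a_0$. Indeed, the two composites are
\[v\otimes a\mapsto va_2\sigma^{-1}(a_1)\otimes a_0=v\otimes a
\quad\mbox{and}\quad
a\otimes v\mapsto a_0\otimes v\sigma^{-1}(a_2)a_1=a\otimes v.\]

(b) The bijection $\beta$ is left $A$-linear, so applying $M\otimes_A-$ to it gives a bijection $M\otimes_BA\to M\otimes H$. This sends $x\otimes a$ to $xa_0\otimes a_1=(x\otimes1)\cdot a$, so it is right $A$-linear.
\end{proof}

\subsection{Projective dimension}\label{Dimension}
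Suppose now that $B$ is right regular, which includes being right Noetherian. Then $A$ is right Noetherian too, being a finitely generated right $B$-module.

\begin{prop}
Let $V\in\Md{H}$.
\begin{enumerate}[{\rm(a)}]
\item Twisting by $V$ preserves both $\Md{A}$ and $\Pj{A}$.
\item If $V$ is projective, then twisting by $V$ carries $\Md{A}$ into $\Fd{A}$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) If $M$ is a quotient or a direct summand of $A^r$, then $M\otimes V$ is, respectively, a quotient or a direct summand of $(A\otimes V)^r$. This module is free of finite rank by Lemma \ref{Twists}(a).

(b) As $V$ is a direct summand of some $H^r$, it suffices to treat $V=H$. A module $M\in\Md{A}$ is finitely generated over $B$, so it has a finite projective resolution over $B$. Since $A$ is flat as a left $B$-module, $-\otimes_BA$ turns this into a finite projective resolution over $A$ of $M\otimes_BA$, which is $M\otimes H$ by Lemma \ref{Twists}(b).
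\end{proof}

\section{$K$-theory}

\subsection{Additivity and resolution}
We need two theorems of Quillen. An exact functor $T$ between exact categories induces homomorphisms $T_*$ on $K$-groups, which depend only on the isomorphism class of $T$.
\begin{itemize}
\item (Additivity \cite[Corollary 1 to Theorem 2]{Q}) If $0\to T'\to T\to T''\to0$ is an exact sequence of exact functors between two exact categories, then $T_*=T'_*+T''_*$.
\item (Resolution \cite[Corollary 2 to Theorem 3]{Q}) For a right Noetherian ring $R$, the inclusion $\Pj{R}\subseteq\Fd{R}$ induces isomorphisms $K_i(R)\to K_i(\Fd{R})$.
\end{itemize}

\subsection{Proof of Theorem \ref{Main}}\label{PfMain}
Fix $i$, and let
\[K_i(A)\stackrel{u}{\longrightarrow}K_i(\Fd{A})\stackrel{w}{\longrightarrow}\G{i}{A}\]
be induced by the inclusions. Then $c_i=wu$, and $u$ is invertible by Resolution.

By Proposition \ref{Dimension}(a), twisting by $V\in\Md{H}$ induces endomorphisms $s_V$ of $K_i(A)$ and $t_V$ of $\G{i}{A}$. A short exact sequence of $H$-modules gives a short exact sequence of twisting functors. So, by Additivity, $[V]\mapsto s_V$ and $[V]\mapsto t_V$ define group homomorphisms on $\G{0}{H}$, and both send $[k]$ to the identity map. By the definition of $m$ there are $P,Q\in\Pj{H}$ with $[P]-[Q]=m[k]$ in $\G{0}{H}$. Hence
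\[s_P-s_Q=m\cdot\id\qquad\mbox{and}\qquad t_P-t_Q=m\cdot\id.\]

For $V\in\Pj{H}$, Proposition \ref{Dimension}(b) shows that twisting by $V$ also induces a map $f_V:\G{i}{A}\to K_i(\Fd{A})$. We have $wf_V=t_V$ and $f_Vc_i=us_V$, because in each equation the two sides are induced by the same functor. Put
\[\theta_i=u^{-1}(f_P-f_Q).\]
Then
\[c_i\theta_i=t_P-t_Q=m\cdot\id\qquad\mbox{and}\qquad\theta_ic_i=s_P-s_Q=m\cdot\id.\]
The first equation shows that $m$ kills the cokernel of $c_i$, and the second that $m$ kills its kernel. \qed

\subsection{Proof of Theorem \ref{Crossed}}\label{PfCrossed}
We may take $k$ to be the prime field, which is central in $A$. The crossed product is a $G$-graded algebra $A=\bigoplus_{g\in G}B\bar g$, where the $\bar g$ are units and the identity component is $B$. The coaction $b\bar g\mapsto b\bar g\otimes g$ makes $B\subset A$ a right $kG$-Galois extension, since $\beta$ has inverse $a\otimes g\mapsto a\bar g^{-1}\otimes\bar g$. The Cartan map $K_0(kG)\to\G{0}{kG}$ is injective, by Maschke's theorem in characteristic zero and by Brauer's theorem \cite[Corollary 1 to Theorem 35]{Serre} otherwise. So Theorem \ref{Main} applies with $H=kG$. \qed

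\begin{thebibliography}{9}
\bibitem{AW} K. Ardakov, S. J. Wadsley, \emph{On the Cartan map for crossed products and Hopf-Galois extensions}, arXiv:math/0703664 (2007).
\bibitem{DK} A. W. M. Dress, A. O. Kuku, \emph{The Cartan map for equivariant higher algebraic $K$-groups}, Comm. Algebra \textbf{9} (1981), 727--746.
\bibitem{KT} H. F. Kreimer, M. Takeuchi, \emph{Hopf algebras and Galois extensions of an algebra}, Indiana Univ. Math. J. \textbf{30} (1981), 675--692.
\bibitem{LT} M. Lorenz, L. FitzGerald Tokoly, \emph{Projective modules over Frobenius algebras and Hopf comodule algebras}, arXiv:1008.4056 (2010).
\bibitem{Mont} S. Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference Series in Mathematics \textbf{82}, AMS (1993).
\bibitem{Q} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Mathematics \textbf{341}, Springer (1973), 85--147.
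\bibitem{Serre} J.-P. Serre, \emph{Linear representations of finite groups}, Graduate Texts in Mathematics \textbf{42}, Springer (1977).
\end{thebibliography}

\end{document}
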